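\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\TAF}{\mathit{TAF}}
\newcommand{\Sh}{\mathit{Sh}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}

\title[The building resolution]{A simplicial proof of the building
resolution for topological automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

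\begin{document}

\begin{abstract}
Behrens and Lawson resolved their spectra $Q_U(K)$ and $Q_{GU}(K)$ by spectra
of topological automorphic forms, indexed by the simplices of a building.
Their proof depends on equivariance properties of the geodesic contraction of
the building, and on a passage from simplicial sets to topological spaces and
back. We give a short proof which needs only that the building is contractible
as a space. We deduce this in turn from a few identities among sums and
intersections of lattices. The proof works at every prime $\ell \ne p$, and
also for finite sets of such primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The $K(1)$-local sphere is the fiber of a self-map $\psi^\ell - 1$ of
$p$-adic real $K$-theory. At height $2$, the spectrum $Q(\ell)$ of Behrens is
assembled from topological modular forms according to the orbits of simplices
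in the building of $GL_2(\QQ_\ell)$ \cite{Be1}. Behrens and Lawson \cite{BL}
extended this pattern to all heights.

Let $GU$ be the unitary similitude group of one of their Shimura varieties.
Each compact open subgroup $K$ of $GU(\AF^{p,\infty})$ has a spectrum
$\TAF(K)$ of topological automorphic forms. The colimit of these is a spectrum
$V$ with a smooth action of $GU(\AF^{p,\infty})$. Choose a prime $\ell \ne p$
and a compact open subgroup $K^{p,\ell}$ of $GU(\AF^{p,\ell,\infty})$, and let
$GU^1(\QQ_\ell)$ be the group of similitudes whose multiplier is a unit. There
are two cases.

\begin{center}
\begin{tabular}{c|ccc}
& $G_\ell$ & $\mc{B}$ & $Q = V^{hG_\ell K^{p,\ell}}$ \\
\hline
Case I & $GU(\QQ_\ell)$ & $\mc{B}(GU)$ & $Q_{GU}(K^{p,\ell})$ \\
Case II & $GU^1(\QQ_\ell)$ & $\mc{B}(U)$ & $Q_{U}(K^{p,\ell})$
\end{tabular}
\end{center}

\noindent
Here $\mc{B}$ is the building, recalled in Section~\ref{sec:buildings}. The
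main theorem of Behrens and Lawson \cite[Thm.~13.2.9]{BL} is the following.

\begin{thm*}[Theorem~\ref{thm:main}]
In both cases, $Q$ is the homotopy limit of a semi-cosimplicial spectrum
$Q^\bullet$ of length $\dim \mc{B}$, with terms
$$ Q^s = \prod_{[\sigma] \in G_\ell \backslash \mc{B}_s}
\TAF(K^{p,\ell}K_\ell(\sigma)), $$
where $K_\ell(\sigma) \le G_\ell$ is the stabilizer of the $s$-simplex
$\sigma$.
\end{thm*}

The original proof goes through a comparison of $V$ with the smooth mapping
spectrum $\Map(\mc{B},V)^{sm}$ \cite[Lem.~13.2.3]{BL}. One contracts $\mc{B}$
along geodesics and tracks the open subgroups with which the contraction
commutes. The result is carried back to simplicial sets by showing that the
singular complex of the realization of a fibrant object is fibrant. That step
requires a comparison of injective and projective model structures, and the
description of fibrant objects by hypercovers \cite{DHI}. Behrens and Lawson
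ask in effect for a simplicial argument \cite[Rmk.~13.2.8]{BL}. The later
account in \cite[Sec.~5]{Be2} quotes the same lemma, and points to the
equivariance of the contraction as the basis of its proof.

\subsection{Subject matter of this paper}

No equivariance of the contraction is needed. Let $H = G_\ell K^{p,\ell}$. In
the model category which defines smooth homotopy fixed points, weak
equivalences and cofibrations are tested after forgetting the group action.
The projection $\mc{B} \to \ast$ is therefore a weak equivalence of cofibrant
objects, and for $V$ fibrant we get
$$ V^H = \Map_H(\ast, V) \simeq \Map_H(\mc{B}, V)
= \holim_s \prod_{[\sigma] \in H \backslash \mc{B}_s} V^{H_\sigma}. $$
This replaces the whole of the argument described above.

The formula leaves two things to be shown, and we prove both. First,
$V^K \simeq \TAF(K)$ for $K$ compact and open. We obtain this from a single
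Quillen adjunction, without hypercovers. Second, $\mc{B}$ is contractible. For
the unitary group, we contract it by the maps
$$ L \mapsto (L + \pi^a \Lambda) \cap \pi^{-b}\Lambda^\# $$
on lattices. Apartments, metrics and the classification of hermitian forms
play no role.

We take for granted the results without which the theorem cannot be stated:
the local model structure on spectra (Theorem~\ref{thm:jardine}), and the
existence of the Shimura stacks and of Lurie's presheaves on them
(Section~\ref{sec:data}). Apart from these we use only textbook facts. We
refer to \cite{BL} for definitions, and no step of its proof is assumed.

The ingredients have a long history. Computing group cohomology from an action
on a contractible complex is classical; see \cite[Ch.~VII]{Br} for discrete
groups and \cite{CW} for $p$-adic groups. The model category of smooth spectra
is that of \cite[Ch.~10]{BL}, which follows the profinite case treated in
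\cite{Go}, \cite{Da}. Its cofibrations and weak equivalences are identified
there, as is the behavior of restriction (Lemma~\ref{lem:res}). The
equivalence $V^K \simeq \TAF(K)$ is also due to Behrens and Lawson, by a
different argument. Contractibility of buildings is a theorem of Bruhat and
Tits \cite{BT}, and the lattice models are treated in \cite{AN}. The idea of
contracting the building of $GL$ by adding multiples of a fixed lattice goes
back to Quillen \cite{Gr}. Our unitary contraction is a self-dual adaptation
of it.

\subsection{Organization of this paper}

In Section~\ref{sec:smooth} we prove descent along a contractible complex. In
Section~\ref{sec:taf} we compute the fixed points of $V$ under compact open
subgroups. In Section~\ref{sec:buildings} we contract the buildings. These
results are combined in Section~\ref{sec:resolution}.

\section{Smooth $G$-spectra}\label{sec:smooth}

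In this section $G$ is any locally profinite group. A $G$-set is \emph{smooth}
if its stabilizers are open. Spectra are Bousfield--Friedlander spectra of
simplicial sets, and a \emph{smooth $G$-spectrum} is a spectrum of simplicial
smooth $G$-sets.

\subsection{The local model structure}

We use the following form of a theorem of Jardine \cite{Ja1}, \cite{GJ},
\cite[Ch.~10]{Ja2}.

\begin{thm}[Jardine]\label{thm:jardine}
On a small site with enough points, presheaves of spectra and sheaves of
spectra each form a simplicial model category. The weak equivalences are the
stalkwise stable equivalences. The cofibrations are the maps $E \to E'$ for
which
$$ E_0 \to E'_0 \quad \text{and} \quad
(S^1 \wedge E'_i) \cup_{S^1 \wedge E_i} E_{i+1} \to E'_{i+1} \quad (i \ge 0) $$
are monomorphisms. Sheafification is a left Quillen functor, and taking
sections of a presheaf over an object of the site is a right Quillen functor.
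\end{thm}

For sheaves, the cofibrations as well as the weak equivalences can thus be
recognized on stalks. Smooth $G$-sets are the sheaves on a site of $G$-orbits
\cite[III.9]{MM}, and the underlying set is the stalk at a conservative point.
Hence smooth $G$-spectra form a simplicial model category in which \emph{a map
is a cofibration or a weak equivalence exactly when its underlying map of
spectra is one}. By definition, $E^{hG}$ is the spectrum of $G$-fixed points
of a fibrant replacement of $E$.

Recall that a right Quillen functor preserves fibrant objects and the weak
equivalences between them. Recall also that an equivalence of fibrant spectra
is a levelwise equivalence of Kan complexes, so that such equivalences are
preserved by products and homotopy limits.

\begin{lem}\label{lem:res}
Let $H \le G$ be open. Restriction from smooth $G$-spectra to smooth
$H$-spectra, and the functor $(-)^H$ from smooth $H$-spectra to spectra, are
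right Quillen functors. In particular, if $E$ is a fibrant smooth
$G$-spectrum, then $E^H$ is fibrant and is a model for $E^{hH}$.
\end{lem}

\begin{proof}
The left adjoints are $G_+ \wedge_H (-)$ and the trivial action functor. On
underlying spectra, the first forms a wedge of copies and the second is the
identity. Both therefore preserve cofibrations and weak equivalences.
\end{proof}

\subsection{Descent along a contractible complex}

For a simplicial smooth $G$-set $X$ and a smooth $G$-spectrum $E$, let
$\Map_G(X,E)$ be the spectrum whose $i$th space is the simplicial set of
equivariant maps $X \to E_i$.

\begin{lem}\label{lem:key}
Let $E$ be a fibrant smooth $G$-spectrum. If a map $f \colon X \to Y$ of
simplicial smooth $G$-sets is a weak equivalence of the underlying simplicial
sets, then
$$ f^* \colon \Map_G(Y,E) \to \Map_G(X,E) $$
is a levelwise equivalence.
\end{lem}

\begin{proof}
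Let $F_iX$ be the smooth $G$-spectrum which is $S^{j-i} \wedge X_+$ in levels
$j \ge i$, and a point in lower levels. The $i$th space of $\Map_G(X,E)$ is
the simplicial mapping space $\hom(F_iX, E)$. Forgetting the action, we see
that $F_iX$ and $F_iY$ are cofibrant and that $F_if$ is a weak equivalence. In
any simplicial model category, $\hom(-,E)$ preserves weak equivalences between
cofibrant objects when $E$ is fibrant \cite[Sec.~9.3]{Hir}.
\end{proof}

Let $\Delta_{inj}$ be the category of finite nonempty ordinals and increasing
injections. Semi-simplicial and semi-cosimplicial objects are the
contravariant and covariant functors on $\Delta_{inj}$.

\begin{prop}\label{prop:descent}
Let $E$ be a fibrant smooth $G$-spectrum, and let $X_\bullet$ be a
semi-simplicial smooth $G$-set whose realization is contractible. Then the
natural map
$$ E^G \to \holim_{\Delta_{inj}} \Map_G(X_\bullet, E) $$
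is an equivalence.
\end{prop}

\begin{proof}
Each $\Map_G(X_s,E)$ is a product of fixed point spectra for open subgroups,
so it is fibrant by Lemma~\ref{lem:res}. Let $C^s$ be the nerve of
$\Delta_{inj}/[s]$, that is, the barycentric subdivision of $\Delta^s$. The
Bousfield--Kan formula \cite[XI.3]{BK} reads
$$ \holim \Map_G(X_\bullet,E) = \int_{[s]} \Map_G(X_s,E)^{C^s}
= \Map_G(X',E), \qquad X' = \int^{[s]} X_s \times C^s. $$
Here $X'$ is the barycentric subdivision of $X_\bullet$. It is a simplicial
smooth $G$-set with contractible realization. Apply Lemma~\ref{lem:key} to
$X' \to \ast$.
\end{proof}

With $\Delta^s$ in place of $C^s$, the same proof applies to the totalization
$\Tot$.

\section{Topological automorphic forms}\label{sec:taf}

In this section we define $V$ and identify its fixed points under compact open
subgroups.

\subsection{Initial data}\label{sec:data}

We fix data as in \cite[Ch.~6]{BL}, of which we need to name only the
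following.
\begin{align*}
F & = \text{an imaginary quadratic field in which $p$ splits}, \\
C & = \text{a central simple $F$-algebra with an involution $\iota$ of the
second kind}, \\
GU(R) & = \{ g \in (C \otimes_\QQ R)^\times \: : \:
\nu(g) := g^\iota g \in R^\times \}, \\
G & = GU(\AF^{p,\infty}).
\end{align*}
For a compact open subgroup $K \le G$, let $\mc{S}_K$ be the $p$-completion of
the Shimura stack $\Sh(K)$. Two constructions enter the definition of $\TAF$.

\begin{description}
\item[(1) The tower {\cite[Sec.~5]{Ko}, \cite[Sec.~7.1]{Hida}}]
The stack $\mc{S}_K$ classifies abelian schemes with additional structure,
together with a level structure. The latter is an orbit $P = \eta K$ for the
free right action of $K$ on uniformizations $\eta$ of the Tate module. The
assignment $G/K \mapsto \mc{S}_K$ is functorial: the map $xK' \mapsto xgK$ of
orbits acts by $\eta K' \mapsto \eta g K$. For $K' \le K$, the map
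$\mc{S}_{K'} \to \mc{S}_K$ is finite \'etale. Its fiber over a geometric point
with level structure $P$ is $P/K'$.

\item[(2) Lurie's theorem]
The \'etale site of $\mc{S}_K$ carries a presheaf $\mc{E}(K)$ of
$E_\infty$-ring spectra, which is fibrant in the sense of
Theorem~\ref{thm:jardine}. These presheaves are functorial in $G/K$ and
compatible with \'etale restriction. Thus
$$ G/K \mapsto \TAF(K) := \mc{E}(K)(\mc{S}_K) $$
is a contravariant functor, and $\TAF(K') = \mc{E}(K)(\mc{S}_{K'})$ for
$K' \le K$, naturally in the $K$-orbit $K/K'$.
\end{description}

We take (2) in the form adopted in \cite[Sec.~8.1]{BL}. A proof of Lurie's
theorem is given by Davies \cite{Dav}, in $\infty$-categorical language. There
all of the $\mc{E}(K)$ are restrictions of one hypersheaf.

We extend $\TAF$ to $G$-sets $Z$ with compact open stabilizers by taking the
product over the orbits. The colimit
$$ T = \varinjlim_K \TAF(K) $$
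is a smooth $G$-spectrum. An element $g$ acts through the maps
$\TAF(K) \to \TAF(gKg^{-1})$ induced by $x \cdot gKg^{-1} \mapsto xgK$. Choose
a trivial cofibration $T \to V$ with $V$ a fibrant smooth $G$-spectrum. Since
$T$ is the stalk of the presheaf $\TAF(-)$, this is the spectrum called
$V_{GU}$ in \cite[Sec.~11.1]{BL}.

A point $z \in Z$ with stabilizer $K_z$ gives a map $G/K_z \to Z$, and hence a
map $\TAF(Z) \to \TAF(K_z) \to V$. Together these form a map
\begin{equation}\label{eq:unit}
\TAF(Z) \to \Map_G(Z,V),
\end{equation}
which is natural in $Z$.

\subsection{Fixed points of compact open subgroups}

\begin{prop}\label{prop:compact}
The map \eqref{eq:unit} is an equivalence of fibrant spectra.
\end{prop}

\begin{proof}
Both sides are products over the orbits of $Z$. Their factors are fibrant, by
Theorem~\ref{thm:jardine} and Lemma~\ref{lem:res}. It is therefore enough to
fix $K$ and treat the map $\TAF(K) \to V^K$.

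To a smooth $K$-set $Z = \coprod K/K_i$ we associate the \'etale sheaf
$\td{Z} = \coprod \mc{S}_{K_i}$ on $\mc{S}_K$. In the other direction, an
\'etale sheaf $\mc{F}$ gives a smooth $K$-set
$$ \mc{F}_\infty = \varinjlim_N \mc{F}(\mc{S}_N), $$
where $N$ runs over the open normal subgroups of $K$. For $N \le K' \le K$,
the map $\mc{S}_N \to \mc{S}_{K'}$ is a $K'/N$-torsor by (1). The sheaf
condition then gives
\begin{equation}\label{eq:galois}
(\mc{F}_\infty)^{K'} = \mc{F}(\mc{S}_{K'}),
\end{equation}
which says that $Z \mapsto \td{Z}$ is left adjoint to
$\mc{F} \mapsto \mc{F}_\infty$.

By (1), the stalk of $\td{Z}$ at a geometric point with level structure $P$ is
$P \times_K Z$. A choice of $\eta \in P$ identifies it with $Z$, naturally in
$Z$. The left adjoint is therefore exact, so the adjunction extends levelwise
to spectra. Moreover, the left adjoint preserves cofibrations and weak
equivalences, as these are recognized on stalks. We conclude that
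$\mc{F} \mapsto \mc{F}_\infty$ is a right Quillen functor.

Now let $\mc{E}(K) \to \mc{F}$ be sheafification followed by fibrant
replacement in sheaves of spectra. This is a weak equivalence of fibrant
presheaves, so it is an equivalence on all sections. Using (2) and passing to
the filtered colimit over $N$, we get a $K$-equivariant equivalence
$T \to \mc{F}_\infty$. Its target is a fibrant smooth $K$-spectrum, so it
extends over the trivial cofibration $T \to V$ to an equivalence
$V \to \mc{F}_\infty$ of smooth $K$-spectra. Consider the composite
$$ \mc{E}(K)(\mc{S}_K) = \TAF(K) \to V^K \to (\mc{F}_\infty)^K
= \mc{F}(\mc{S}_K), $$
where the last identification is \eqref{eq:galois}. The composite is the map
on global sections, which is an equivalence. The second arrow is an
equivalence by Lemma~\ref{lem:res}. Hence so is the first.
\end{proof}

\section{Buildings}\label{sec:buildings}

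In this section we recall the complexes of \cite[Ch.~12]{BL} and show that
they are contractible. The prime $\ell$ is arbitrary; it may be $2$, or
ramified in $F$. We use the following notation.
\begin{align*}
D & = \text{a finite dimensional division algebra over $\QQ_\ell$}, \\
\mc{O} & = \text{its maximal order, with maximal ideal
$\pi\mc{O} = \mc{O}\pi$}, \\
W & = \text{a nonzero finite dimensional left $D$-vector space}.
\end{align*}
A \emph{lattice} is a compact open $\mc{O}$-submodule of $W$. We write
$L \preceq M$ if $\pi M \subseteq L \subseteq M$. It is immediate that
\begin{equation}\label{eq:rule}
L \preceq M, \quad L' \preceq M' \quad \Longrightarrow \quad
L + L' \preceq M + M', \quad L \cap L' \preceq M \cap M'.
\end{equation}
To show that a nonempty CW complex is contractible, it suffices to show that
the inclusion of each finite subcomplex is null-homotopic.

\subsection{The building for $GL$}

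The $s$-simplices of $\mc{B}(GL(W))$ are the chains of lattices
$L_0 \subsetneq \cdots \subsetneq L_s$ with $L_0 \preceq L_s$. Its dimension
is $\dim_D W$.

\begin{lem}\label{lem:GL}
The complex $\mc{B}(GL(W))$ is contractible.
\end{lem}

\begin{proof}
Allowing repetitions in the chains gives a simplicial set $X$ with the same
realization. Its simplices are the tuples $(L_0, \ldots, L_s)$ with
$L_i \preceq L_j$ for all $i \le j$. Fix a lattice $\Lambda$, and for
$m \in \ZZ$ put
$$ f_m(L) = L + \pi^m \Lambda. $$
Write a simplex of $\Delta^1$ as a sequence $e_0 \le \cdots \le e_s$ in
$\{0,1\}$. Since $\pi^{m}\Lambda \preceq \pi^{m-1}\Lambda$, the rule
\eqref{eq:rule} shows that
$$ ((L_i), (e_i)) \mapsto (f_{m-e_i}(L_i)) $$
is a simplicial map $X \times \Delta^1 \to X$. It is a homotopy from $f_m$ to
$f_{m-1}$. On a finite subcomplex, $f_m$ is the inclusion for $m \gg 0$ and is
constant for $m \ll 0$.
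\end{proof}

\subsection{The building for $U$}

Now let $D$ be a quadratic field extension of $\QQ_\ell$, and give $W$ a
non-degenerate hermitian form $(-,-)$. The dual of a lattice $L$ is
$$ L^\# = \{ w \in W \: : \: (w,L) \subseteq \mc{O} \}. $$
Duality is an inclusion-reversing involution, so it exchanges sums and
intersections. It satisfies $(\pi L)^\# = \pi^{-1}L^\#$. A lattice is
\emph{preferred} if $L \preceq L^\#$. Let $\mc{P}$ be the set of preferred
lattices, ordered by inclusion. The building $\mc{B}(U(W))$ is the complex of
strictly increasing chains in $\mc{P}$. Each such chain has
$L_0 \preceq L_s$, so this complex is finite dimensional.

\begin{lem}\label{lem:U}
The complex $\mc{B}(U(W))$ is contractible.
\end{lem}

\begin{proof}
We first find a preferred lattice, by the argument of \cite[Sec.~5.2]{Se}.
Every small enough lattice is contained in its dual. Choose $\Lambda$ maximal
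subject to $\Lambda \subseteq \Lambda^\#$, and let $k \ge 0$ be least with
$\pi^k\Lambda^\# \subseteq \Lambda$. If $k \ge 2$, the form would take values
in $\mc{O}$ on the strictly larger lattice $\Lambda + \pi^{k-1}\Lambda^\#$.
Thus $k \le 1$, and $\Lambda$ is preferred.

For $a, b \ge 0$ we have $\pi^a\Lambda \subseteq \pi^{-b}\Lambda^\#$. By the
modular law, we may define
$$ c_{a,b}(L) = (L + \pi^a\Lambda) \cap \pi^{-b}\Lambda^\#
= (L \cap \pi^{-b}\Lambda^\#) + \pi^a\Lambda. $$
Dualizing the first expression and comparing with the second gives
$$ c_{a,b}(L)^\# = c_{b,a}(L^\#). $$
Suppose that $a = b$ or $a = b+1$. Then $\pi^a\Lambda \preceq \pi^b\Lambda$
and $\pi^{-b}\Lambda^\# \preceq \pi^{-a}\Lambda^\#$. For $L$ preferred,
\eqref{eq:rule} yields
$$ c_{a,b}(L) \preceq c_{b,a}(L^\#) = c_{a,b}(L)^\#. $$
So these $c_{a,b}$ are order-preserving self-maps of $\mc{P}$. They fit into a
zig-zag
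$$ \Lambda \subseteq c_{0,0}(L) \supseteq c_{1,0}(L) \subseteq c_{1,1}(L)
\supseteq c_{2,1}(L) \subseteq c_{2,2}(L) \supseteq \cdots. $$
Comparable maps of posets are homotopic \cite[1.3]{Qu}, so each $c_{m,m}$ is
null-homotopic. On a finite subcomplex, $c_{m,m}$ is the inclusion for
$m \gg 0$.
\end{proof}

\subsection{The action of $G_\ell$}

It remains to attach these complexes to the group $GU(\QQ_\ell)$.

\subsubsection*{Case where $\ell$ splits in $F$}
Choose a prime $w$ over $\ell$ and write $C_w = \End_D(W)$. The map
$g \mapsto (g_w, \nu(g))$ identifies $GU(\QQ_\ell)$ with
$GL(W) \times \QQ_\ell^\times$. We set $\mc{B}(U) = \mc{B}(GL(W))$, with the
action through the first factor.

\subsubsection*{Case where $\ell$ does not split in $F$}
The algebra $C_\ell$ carries an involution of the second kind, so it is split
\cite[Ch.~10]{Sch}. Thus $GU(\QQ_\ell)$ is the similitude group of a hermitian
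space $W$ over $D = F_\ell$. We set $\mc{B}(U) = \mc{B}(U(W))$.

To describe the action, let $v(g)$ be the $\pi$-adic valuation of $\nu(g)$, so
that $g(L^\#) = \pi^{v(g)}(gL)^\#$. Let $\mc{P}_k$ be the poset of lattices
with $L \preceq \pi^kL^\#$. Then $g$ carries $\mc{P}_k$ to $\mc{P}_{k+v(g)}$.
This action on $\coprod_k \mc{P}_k$ commutes with the order-reversing
bijections
$$ \tau \colon \mc{P}_k \to \mc{P}_{k+1}, \qquad
L \mapsto \pi^{k+1}L^\#. $$
Hence $L \mapsto \tau^{-v(g)}(gL)$ is an action on $\mc{P} = \mc{P}_0$. Each
element preserves or reverses the order, and so acts on $\mc{B}(U)$. The
elements of $GU^1(\QQ_\ell)$ act by $L \mapsto gL$.

\medskip

In both cases $\mc{B}(GU) = \mc{B}(U) \times \RR$, where $g$ translates $\RR$
by the $\ell$-adic valuation of $\nu(g)$. (For $\ell$ not split, this is the
product form of the definition in \cite[Sec.~12.3]{BL}.) Let $G_\ell$ and
$\mc{B}$ be as in either row of the table in the introduction.

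\begin{prop}\label{prop:building}
The space $\mc{B}$ is contractible, and its points have compact open
stabilizers in $G_\ell$. It is the realization of a finite dimensional
semi-simplicial $G_\ell$-set.
\end{prop}

\begin{proof}
Contractibility follows from Lemmas~\ref{lem:GL} and \ref{lem:U}.

In Case II, the group preserves the order of the vertices of each simplex, so
the chains of lattices form the required semi-simplicial $G_\ell$-set. The
stabilizer of a point is the common stabilizer of the lattices in its chain.
The stabilizer of a lattice in $GL(W)$ is compact and open. The same then
holds in $GU^1(\QQ_\ell)$, which is either $GL(W) \times \ZZ_\ell^\times$ or a
closed subgroup of $GL(W)$.

In Case I, the stabilizer of $(x,t)$ is the stabilizer of $x$ in the open
subgroup $GU^1(\QQ_\ell)$. Subdivide $\RR$ at the integers. Then $G_\ell$
permutes the cells of the regular cell complex $\mc{B}(U) \times \RR$, and the
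barycentric subdivision is a semi-simplicial $G_\ell$-set.
\end{proof}

\section{The semi-cosimplicial resolution}\label{sec:resolution}

We return to $G = GU(\AF^{p,\infty})$, and begin with a statement which makes
no reference to buildings.

\begin{prop}\label{prop:general}
Let $H \le G$ be an open subgroup. Let $X_\bullet$ be a semi-simplicial
$H$-set with compact open stabilizers $H_\sigma$ and contractible realization.
Then the semi-cosimplicial spectrum $\TAF(G \times_H X_\bullet)$ has terms
$\prod_{[\sigma] \in H \backslash X_s} \TAF(H_\sigma)$, and
$$ V^{hH} \simeq \holim \TAF(G \times_H X_\bullet). $$
\end{prop}

\begin{proof}
The terms are as stated because $G \times_H X_s = \coprod_{[\sigma]}
G/H_\sigma$. By Lemma~\ref{lem:res}, $V$ is fibrant as a smooth $H$-spectrum,
and $V^{hH} \simeq V^H$. Since
$\Map_H(X_\bullet,V) = \Map_G(G \times_H X_\bullet, V)$, we have maps
$$ V^H \to \holim \Map_H(X_\bullet, V) \leftarrow
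\holim \TAF(G \times_H X_\bullet). $$
The first is an equivalence by Proposition~\ref{prop:descent}, and the second
by Proposition~\ref{prop:compact}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\ell \ne p$ be a prime, let $K^{p,\ell} \le GU(\AF^{p,\ell,\infty})$ be
compact and open, and let $(G_\ell, \mc{B}, Q)$ be as in Case I or Case II.
Let $\mc{B}_\bullet$ be any semi-simplicial $G_\ell$-set with realization
$\mc{B}$. Then $Q \simeq \holim Q^\bullet$ for a semi-cosimplicial spectrum
$Q^\bullet$ of length $\dim \mc{B}$ with terms
$$ Q^s = \prod_{[\sigma] \in G_\ell \backslash \mc{B}_s}
\TAF(K^{p,\ell}K_\ell(\sigma)). $$
\end{thm}

\begin{proof}
Let $H = G_\ell K^{p,\ell}$ act on $\mc{B}_\bullet$ through its projection to
$G_\ell$. The stabilizer of $\sigma$ in $H$ is $K^{p,\ell}K_\ell(\sigma)$, and
$K_\ell(\sigma)$ is the stabilizer of the barycenter of $\sigma$. By
Proposition~\ref{prop:building}, the hypotheses of
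Proposition~\ref{prop:general} hold. Take
$Q^\bullet = \TAF(G \times_H \mc{B}_\bullet)$. The set $\mc{B}_s$ is nonempty
exactly for $s \le \dim \mc{B}$, which gives the length.
\end{proof}

\begin{rmk}
The functor $\TAF$ takes values in $E_\infty$-ring spectra. So $Q^\bullet$ is
a diagram of $E_\infty$-ring spectra, and $Q$ acquires an $E_\infty$-structure
as in \cite{BL}.
\end{rmk}

\begin{rmk}
Let $\mc{B}'$ be the simplicial set generated by $\mc{B}_\bullet$, and let $E$
be a fibrant smooth $H$-spectrum. By Lemmas~\ref{lem:res} and \ref{lem:key},
the map $E^U \to \Map_U(\mc{B}',E)$ is an equivalence for every open
$U \le H$. The colimit over $U$ is an equivalence
$E \to \Map(\mc{B}',E)^{sm}$. This is a simplicial proof of
\cite[Lem.~13.2.3]{BL} for fibrant $E$, the case which is used there.
\end{rmk}

Finally, let $S$ be a finite set of primes different from $p$, and let
$K^{p,S}$ be a compact open subgroup of $GU(\AF^{p,S,\infty})$. The spectra
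$Q_{GU}(K^{p,S})$ and $Q_U(K^{p,S})$ are the homotopy fixed points of $V$
under $K^{p,S}\prod_{\ell \in S} G_\ell$, in Cases I and II respectively.

\begin{cor}
Each of $Q_{GU}(K^{p,S})$ and $Q_U(K^{p,S})$ has a semi-cosimplicial
resolution by products of spectra $\TAF(K)$. Its length is the sum of the
dimensions of the corresponding buildings at the primes in $S$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:general} to the barycentric subdivision of the
product of these buildings.
\end{proof}

\begin{thebibliography}{Hida}

\bibitem[AN]{AN}
P.~Abramenko and G.~Nebe, \emph{Lattice chain models for affine buildings of
classical type}, Math. Ann. \textbf{322} (2002), 537--562.

\bibitem[Be1]{Be1}
M.~Behrens, \emph{Buildings, elliptic curves, and the $K(2)$-local sphere},
Amer. J. Math. \textbf{129} (2007), 1513--1563.

\bibitem[Be2]{Be2}
M.~Behrens, \emph{Congruences between modular forms given by the divided
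$\beta$ family in homotopy theory}, Geom. Topol. \textbf{13} (2009), 319--357.

\bibitem[BL]{BL}
M.~Behrens and T.~Lawson, \emph{Topological automorphic forms}, Mem. Amer.
Math. Soc. \textbf{204} (2010), no.~958; arXiv:math/0702719.

\bibitem[BK]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Br]{Br}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87,
Springer, 1982.

\bibitem[BT]{BT}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ.
Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[CW]{CW}
W.~Casselman and D.~Wigner, \emph{Continuous cohomology and a conjecture of
Serre's}, Invent. Math. \textbf{25} (1974), 199--211.

\bibitem[Dav]{Dav}
J.~M. Davies, \emph{On Lurie's theorem and applications}, arXiv:2007.00482.

\bibitem[Da]{Da}
D.~G. Davis, \emph{Homotopy fixed points for $L_{K(n)}(E_n \wedge X)$ using
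the continuous action}, J. Pure Appl. Algebra \textbf{206} (2006), 322--354.

\bibitem[DHI]{DHI}
D.~Dugger, S.~Hollander, and D.~C. Isaksen, \emph{Hypercovers and simplicial
presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 9--51.

\bibitem[Go]{Go}
P.~G. Goerss, \emph{Homotopy fixed points for Galois groups}, The \v{C}ech
centennial, Contemp. Math. 181, Amer. Math. Soc., 1995, 187--224.

\bibitem[GJ]{GJ}
P.~G. Goerss and J.~F. Jardine, \emph{Localization theories for simplicial
presheaves}, Canad. J. Math. \textbf{50} (1998), 1048--1089.

\bibitem[Gr]{Gr}
D.~R. Grayson, \emph{Finite generation of $K$-groups of a curve over a finite
field (after Daniel Quillen)}, Algebraic $K$-theory, Part I, Lecture Notes in
Math. 966, Springer, 1982, 69--90.

\bibitem[Hida]{Hida}
H.~Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer,
2004.

\bibitem[Hir]{Hir}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math.
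Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Ja1]{Ja1}
J.~F. Jardine, \emph{Stable homotopy theory of simplicial presheaves}, Canad.
J. Math. \textbf{39} (1987), 733--747.

\bibitem[Ja2]{Ja2}
J.~F. Jardine, \emph{Local homotopy theory}, Springer, 2015.

\bibitem[Ko]{Ko}
R.~E. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J.
Amer. Math. Soc. \textbf{5} (1992), 373--444.

\bibitem[MM]{MM}
S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer,
1992.

\bibitem[Qu]{Qu}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups
of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[Sch]{Sch}
W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss.
270, Springer, 1985.

\bibitem[Se]{Se}
J.-P. Serre, \emph{On the mod $p$ reduction of orthogonal representations},
arXiv:1708.00046.

\end{thebibliography}

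\end{document}
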